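\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\X{\mathcal X}
\def\bU{\mathbf U}
\def\bD{\mathbf D}
\def\bF{\mathbf F}
\def\bH{\mathbf H}
\def\tu{\tilde u}
\def\tv{\tilde v}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Blow-up in singular reaction diffusion equations]
{Renormalization does not prevent blow-up in singular reaction diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the dynamical $\Phi^4_3$ equation with the sign of the cubic term reversed explodes with probability one, whatever the initial datum. The same holds for every subcritical polynomial reaction--diffusion equation with space--time white noise on a torus of dimension $d\ge2$, provided the reaction has degree at least two and its potential is unbounded from below. The explosion time has an exponential tail, uniformly in the datum. For quadratic and cubic reactions it tends to zero as the volume grows.
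\end{abstract}

\maketitle

\section{Introduction}

This paper is about the lifetime of the solutions to the singular SPDE
\begin{equation}\label{SPDE}
u_t=\Delta u+f(u)+\xi
\end{equation}
on the torus $\T^d=\R^d/\Z^d$, $d\ge2$. Here $\xi$ is a space--time white noise and $f(u)=\lambda u^n+\cdots$ is a real polynomial of degree $n\ge2$. Any other positive noise intensity can be absorbed in $f$ by rescaling $u$.

The solutions are distributions, and $f(u)$ only makes sense after diverging counterterms are subtracted. A local theory is available in the subcritical range $(n-1)(d-2)<4$, that is, for
\begin{equation}\label{range}
d=2,\ n\ge2;\qquad d=3,\ n\le4;\qquad d\in\{4,5\},\ n=2,
\end{equation}
see \cite{DPD,H,BCCH}. With $f(u)=-u^3$ one gets the stochastic quantization of the $\Phi^4_d$ field. With $f(u)=u^2$ one gets the $\Phi^3_d$ equation, which for $d=3$ describes phase coexistence models near a bifurcation \cite{HX}.

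The local theory does not see the sign of $\lambda$. When $n$ is odd and $\lambda<0$, so that the potential $-\int f$ is bounded from below, solutions are known to be global \cite{MW2,TW,MW3}, and they obey strong a priori bounds \cite{MoW,CMW}. For the $\Phi^4_3$ equation with the opposite sign, Mourrat and Weber \cite[Section 1]{MW3} record the expectation that solutions blow up in finite time, and so do Moinat and Weber \cite{MoW}. We know of no proof of almost sure blow-up for this equation, nor for any other equation in the range \eqref{range}.

Much more is known when there is nothing to renormalize. Fern\'andez Bonder and Groisman \cite{FBG} considered $d=1$ and a nonnegative convex $f$ with $\int^\infty1/f<\infty$, and proved that solutions explode almost surely. Following Kaplan \cite{K}, they integrate against a positive test function and use Jensen's inequality to reach a scalar differential inequality. The noise then pushes this scalar into the region where the drift makes it explode. Their theorem has been complemented by a converse and extended to the real line \cite{FN,FKN}, and there is a version for L\'evy noise \cite{LSW}. The reaction $|u|^{p-1}u$ with small noise and $d=1$ is studied in \cite{GSS}. Almost sure blow-up for a quadratic stochastic wave equation on $\T^2$ is proved in \cite{LLLOT}; there the solution is a function, and the proof uses that $u^2\ge0$.

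For \eqref{SPDE} this positivity is lost. At regularization scale $\ve$ the square becomes $u^2-C_\ve$ (plus a linear term if $d\ge4$) with $C_\ve\to\infty$, so that Jensen's inequality gives nothing in the limit. The cube becomes $u^3-C_\ve u$, which is not convex and contains a restoring force of diverging strength.

We show that explosion takes place all the same. In the whole range \eqref{range}, if $n$ is even or $\lambda>0$, the explosion time $T$ satisfies
$$
\P(T>t)\le Ce^{-ct}\qquad\text{and}\qquad \P(T\le t)\ge p(t)>0\qquad\text{for all }t>0,
$$
where $C$, $c$ and $p(t)$ do not depend on the initial datum (Theorem \ref{main}). Hence the solutions of \eqref{SPDE} are global exactly when the potential is bounded from below. For $n\le3$ we also prove that $T\to0$ in probability as the side of the torus tends to infinity (Theorem \ref{volume}). This is a singular counterpart of the instantaneous blow-up of \cite{FKN}.

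We keep the scheme of \cite{FBG}, but we apply it to different quantities. In the cubic case we push the noise down and up by a constant, and we call $v<\tv$ the resulting deviations from a reference solution. The concave expression $-v\tv/(\tv-v)$ turns out to satisfy an inequality with a convex source, in which the singular quadratic term has cancelled. The singular linear term is removed by a random test function built from the linearized equation. So the two perturbed solutions cannot both survive, and the Cameron--Martin theorem turns this into a probability of explosion that is uniform in the datum.

Several ingredients have antecedents. The cancellation is akin to the monotonicity of cross ratios for cubic ordinary differential equations, see \cite{P}. A multiplicative change of unknown removes the worst term of $\Phi^4_3$ in \cite{JP}. Large fields are handled by passing to small scales in \cite{MoW,CMW}, and the noise is steered to provoke blow-up in \cite{dBD}.

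\subsection*{Plan of the paper}
Section \ref{formulation} recalls the local theory and draws from it the bounds that we need on the linearized equation. Almost sure explosion is proved in Section \ref{explosions}. Section \ref{large} is devoted to large tori.

\section{Meaning of the equation}\label{formulation}

From now on $(d,n)$ is in the range \eqref{range} and $\lambda>0$. For even $n$ the case $\lambda<0$ reduces to this one by the change $u\mapsto-u$.

Let $\xi$ be a white noise on $\R\times\T^d$. We are given a filtration $(\F_t)$ such that the noise before time $t$ is $\F_t$-measurable and the noise after time $t$ is independent of $\F_t$. Fix a smooth probability density $\varrho(t,x)$, even in $x$ and supported in $\{|t|\le1,|x|\le1\}$. For a distribution $e$ we write $e_\ve$ for its convolution with $\ve^{-d-2}\varrho(t/\ve^2,x/\ve)$. The renormalized equation is the classical PDE
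\begin{equation}\label{reg}
u_t=\Delta u+f_\ve(u)+\xi_\ve ,
\end{equation}
where $f_\ve$ is $f$ plus the BPHZ counterterms of \cite{BCCH}. It is a deterministic polynomial with leading term $\lambda u^n$. (Power counting allows only lower powers of $u$ and constant multiples of $\partial_iu$, and the latter vanish by symmetry.) In defining the counterterms we truncate the heat kernel at a scale so small that they are the same on all tori of side at least one.

Let $u$ be a random maximal classical solution of \eqref{reg}, defined for $0<t<T_\ve$. We call it \emph{adapted} if, for all $s>0$, the event $\{T_\ve>s\}$ and the function $u(s)$ on this event are $\F_{s+\ve^2}$-measurable.

The solutions of \eqref{SPDE} constructed in \cite{DPD,H,BCCH} are limits in probability of adapted solutions of \eqref{reg}, up to the explosion time $T$ of the limit. For instance, if $d=n=3$ the datum may be any element of $C^{-\beta}$, $\beta<2/3$. In the most singular cases the datum also contains an explicit functional of the past of the noise. All we use about this convergence is that
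\begin{equation}\label{lsc}
\P(T>t)\le\liminf_{\ve\to0}\P(T_\ve>t).
\end{equation}

Next we recall the estimates behind the construction, in the language of \cite{H}. Fix $\alpha$ slightly larger than $(d-2)/2$, with $(n-1)\alpha<2$, and give the noise the homogeneity $-2-\alpha$. Fix a generic $\gamma>2$. We write $\cR$ for the reconstruction operator, $\mathcal I$ for abstract integration, and $\cP_s$ for the lift to modelled distributions of the Duhamel integral started at time $s$. Smooth functions are identified with their Taylor lifts.

Let $\X(s,\delta)$ be the space $\mathcal D^{\gamma,0}$ on $(s,s+\delta]\times\T^d$, with weights at $t=s$, of modelled distributions with values in the sector spanned by the polynomials and the planted trees of positive homogeneity. For $\bD\in\X(s,\delta)$ the function $\cR\bD$ is the constant coefficient of $\bD$. In particular $|\cR\bD|\le\|\bD\|$ and $\cR(\bD^n)=(\cR\bD)^n$. A constant $\ell$ has norm $|\ell|$, and $t-s$ has norm at most $C\delta$.

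\begin{teo}[\cite{H,BHZ,CH,HS,BCCH}]\label{local}
Given $q<1$ there are $\tau_1\in(0,1]$, $K$ and $\ve_0>0$ such that, for each $\ve<\ve_0$, the following holds on an event $\Omega_\ve$ of probability larger than $q$.
\begin{enumerate}
\item The BPHZ model of $\xi_\ve$ has norm at most $K$ on $[-2,2]\times\T^d$. The abstract version of \eqref{SPDE} has a solution $\bU$, with values in a sector of regularity $-\alpha$, whose $\mathcal D^\gamma$ norm on $[0,\tau_1]\times\T^d$ is at most $K$. The function $U=\cR\bU$ solves \eqref{reg}.
\item Put $\bF_k=f^{(k)}(\bU)/k!$. For $1\le k\le n$, small $\kappa>0$ and $0\le s<s+\delta\le\tau_1$ we have, in $\X(s,\delta)$,
\begin{equation}\label{schauder}
\|\cP_s(\bF_k\bD_1\cdots\bD_k)\|\le C(K,\kappa)\,\delta^{1-(n-k)\alpha/2-\kappa}\,\|\bD_1\|\cdots\|\bD_k\|.
\end{equation}
\item If $g$ is smooth, $h\in\R$ and $\bD\in\X(s,\delta)$ solves
\begin{equation}\label{fixed}
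\bD=e^{(t-s)\Delta}g+h(t-s)+\sum_{k=1}^n\cP_s(\bF_k\bD^k),
\end{equation}
then $U+\cR\bD$ is the classical solution of \eqref{reg}, with $\xi_\ve+h$ in place of $\xi_\ve$, that equals $U(s)+g$ at time $s$.
\end{enumerate}
\end{teo}

Statement (1) is the convergence of the models \cite{CH,HS} together with the local existence theorem of \cite{BCCH}, started shortly before time zero. For (2), the product lies in $\mathcal D^{\gamma-a,-a}$ and has regularity $-a$, with $a=(n-k)\alpha<2$, by \cite[Proposition 6.12]{H}; one then applies the short time Schauder estimates \cite[Theorem 7.1 and Lemma 7.3]{H}. Statement (3) is the identification of the renormalized equation in \cite{BCCH}, applied to $\bU+\bD$.

The function $U$ only serves as a reference, and is unrelated to the datum of the solution that we want to see explode. In what follows, the constants $c,C>0$ may depend on $q$, but never on $\ve$, on $h$ or on that solution.

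\begin{lema}\label{linear}
For smooth $g$ let $\phi^g$ be the solution of
$$
\phi_t=\Delta\phi+f_\ve'(U)\phi,\qquad\phi(0)=g.
$$
There is $\tau_2=\tau_2(g,q)\in(0,\tau_1]$ such that, on $\Omega_\ve$,
\begin{enumerate}
\item $|\phi^g-g|\le\frac12$ and $|\phi^1-1|\le\frac12$ on $[0,\tau_2]\times\T^d$;
\item for $0<\tau\le\tau_2$ we have $|\nabla(\phi^g/\phi^1)|\le C(g,\tau)$ on $[\tau/2,\tau]\times\T^d$.
\end{enumerate}
\end{lema}

\begin{proof}
For small $\kappa$ all the powers of $\delta$ in \eqref{schauder} are positive. So, if $\tau_2$ is small and $|a|\le1$, equation \eqref{fixed} with $s=h=0$ and datum $ag$ is solved by contraction in $\X(0,\tau_2)$, and its solution satisfies $\|\bD^a\|\le C|a|$. As $a\to0$, the quotient $\bD^a/a$ converges to the solution of
$$
\bH^g=e^{t\Delta}g+\cP_0(\bF_1\bH^g).
$$
By Theorem \ref{local}(3), $\cR\bH^g=\phi^g$. By \eqref{schauder}, $\|\bH^g-e^{t\Delta}g\|$ is small with $\tau_2$. This gives (1).

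Now put $\zeta=\phi^g/\phi^1$, fix $z\in[\tau/2,\tau]\times\T^d$ and let $\bH=\bH^g-\zeta(z)\bH^1$. Then $\bH(z)$ is the sum of $\mathcal I(\bF_1(z)\bH(z))$, truncated at order $\gamma$, and a polynomial without constant term. The map $\mathcal I(\bF_1(z)\,\cdot\,)$ raises homogeneity by at least $2-(n-1)\alpha>0$. Hence the lowest nonzero component of $\bH(z)$, if any, belongs to the polynomial, and all the components of $\bH(z)$ have homogeneity at least one. The bounds that define a model and a modelled distribution then give, for $z'$ near $z$ at the same time,
$$
\phi^1(z')\,|\zeta(z')-\zeta(z)|=|\cR\bH(z')|\le C(g,\tau)|z'-z|.
$$
Since $\phi^1\ge\frac12$, we get (2).
\end{proof}

For $d=2$ we also use the older description of \cite{DPD}. Let $X_\ve$ be the stationary solution of $X_t=\Delta X-X+\xi_\ve$. In this dimension $f_\ve$ is a Wick ordering of $f$, so that
\begin{equation}\label{wick}
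f_\ve(X_\ve+v)+X_\ve=\lambda v^n+\sum_{k<n}Z_kv^k,
\end{equation}
where the $Z_k$ are linear combinations, with bounded coefficients, of Wick powers of $X_\ve$. For every $\beta>0$ the variables $\sup_{0\le t\le1}\|Z_k(t)\|_{C^{-\beta}}$ are tight as $\ve\to0$, see \cite{DPD,MW2,TW}. We pair such distributions with functions by means of the duality and interpolation inequality (see \cite{MW2})
\begin{equation}\label{dual}
\Big|\int ZD\,dx\Big|\le C\|Z\|_{C^{-\beta}}\|D\|_{L^1}^{1-\beta}\|D\|_{W^{1,1}}^{\beta},\qquad0<\beta<1.
\end{equation}

\section{Explosions}\label{explosions}

When $n$ is odd, a large forcing need not make all the solutions explode: the equation $u_t=\Delta u+u^3+h$ has a constant solution for every $h$. For this reason we work with pairs. Let $O\subset\T^d$ be open and $\tau,h>0$. We say that a continuous function $\eta$ is \emph{$(\tau,h)$-explosive in $O$} if there are no functions $u<\tu$ of class $C^{1,2}$ on $[0,\tau]\times O$ such that
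\begin{equation}\label{pair}
u_t\le\Delta u+f_\ve(u)+\eta-h,\qquad \tu_t\ge\Delta\tu+f_\ve(\tu)+\eta+h.
\end{equation}
No initial or boundary condition enters this definition.

\begin{lema}\label{key}
Given $q<1$ and $\tau_0>0$, there are $\tau\in(0,\tau_0]$, $h\ge1$ and $\ve_0>0$ with the following property. For each $\ve<\ve_0$ there is a Borel set $\G_\ve\subset C([0,\tau]\times\T^d)$, all of whose elements are $(\tau,h)$-explosive in $\T^d$, such that $\P(\xi_\ve\in\G_\ve)\ge q$.
\end{lema}

It suffices to prove that $\xi_\ve$ is explosive on an event of probability larger than $q$. Indeed, by inner regularity such an event contains a compact set of noises of probability at least $q$, and we take for $\G_\ve$ its image under $\xi\mapsto\xi_\ve$. So we assume that $u<\tu$ satisfy \eqref{pair} with $\eta=\xi_\ve$, and we look for a contradiction when $h$ is large. There are three cases, which together cover \eqref{range}.

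\begin{proof}[Proof of Lemma \ref{key} for $n\le3$]
We work on $\Omega_\ve$, with $\tau=\min(\tau_0,\tau_2)$. Put
$$
v=u-U,\qquad\tv=\tu-U,\qquad w=\tv-v>0,\qquad V=f_\ve'(U).
$$
We first find a function $r$ such that
\begin{equation}\label{riccati}
r_t-\Delta r-Vr\ge c\,(|r|^{3/2}+h).
\end{equation}
If $n=2$ we take $r=\tv$, for which the left hand side is at least $\lambda r^2+h$.

Let $n=3$ and $A=f_\ve''(U)/2$. Then
$$
v_t-\Delta v\le Vv+Av^2+\lambda v^3-h,\qquad
\tv_t-\Delta\tv\ge V\tv+A\tv^2+\lambda\tv^3+h.
$$
We take
$$
r=-\frac{v\tv}{w}=-v-\frac{v^2}{w}.
$$
This is a concave function of $(v,\tv)$ on the half plane $\{\tv>v\}$, with partial derivatives $-\tv^2/w^2\le0$ and $v^2/w^2\ge0$. By the chain rule,
\begin{align*}
r_t-\Delta r&\ge\frac{v^2(V\tv+A\tv^2+\lambda\tv^3+h)-\tv^2(Vv+Av^2+\lambda v^3-h)}{w^2}\\
&=Vr+\lambda wr^2+h\,\frac{v^2+\tv^2}{w^2}.
\end{align*}
The coefficient $A$ has disappeared. The last fraction is at least $1/2$ and at least $2|r|/w$, hence at least $1/4+|r|/w$. Since $\lambda wr^2+h|r|/w\ge2\sqrt{\lambda h}\,|r|^{3/2}$, we obtain \eqref{riccati}.

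Next we remove $V$. Let $\phi=\phi^1\in[\frac12,\frac32]$ be as in Lemma \ref{linear}, and set $b=2\nabla\phi/\phi$, $\cL=\Delta+b\cdot\nabla$ and $y=r/\phi$. Then
\begin{equation}\label{yineq}
y_t-\cL y=\frac{r_t-\Delta r-Vr}{\phi}\ge c\,(|y|^{3/2}+h).
\end{equation}
Our test function is the solution of the backward problem
$$
\psi_t+\Delta\psi-\operatorname{div}(b\psi)=0,\qquad\psi(\tau)=1.
$$
However large the smooth field $b$ may be, $\psi(t)$ is a probability density for every $t$. By Jensen's inequality, $M(t)=\int\psi y\,dx$ satisfies $M'\ge c(|M|^{3/2}+h)$. Therefore
$$
c\tau\le\int_{\R}\frac{dx}{|x|^{3/2}+h}=Ch^{-1/3},
$$
which is false for large $h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} for even $n$]
We work on $\Omega_\ve$, with $\tau=\min(\tau_0,\tau_1)$, and we compare $\tu-U$ with a discretization of the equation $\ell'=c(\ell^n+h)$. By subcriticality we can choose $m\in(n-1,2/\alpha)$, and then $\kappa,\theta>0$ such that
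$$
m(1-\kappa)\ge n-1+\theta,\qquad m\kappa+\theta\le1-m\alpha/2.
$$
For $\ell\in\R$ put $R=\max(|\ell|,h^{1/n})$ and $\delta=R^{-m}$. These choices give
\begin{equation}\label{scales}
h\delta\le\delta^{1-\kappa}R^n\le R^{1-\theta},\qquad
\delta^{1-(n-k)\alpha/2-\kappa}R^k\le\delta R^{n-\theta}\quad(1\le k<n).
\end{equation}
Let $0\le s\le\tau-\delta$ and consider \eqref{fixed} with $g\equiv\ell$. By \eqref{schauder} and \eqref{scales}, if $h$ is large, its right hand side is a contraction of the ball of center $\ell$ and radius $R/2$ in $\X(s,\delta)$. Let $D$ be the reconstruction of the fixed point, so that $|D-\ell|\le R/2$. As $\bF_n=\lambda$,
$$
D(s+\delta)\ge\ell+h\delta+\lambda\int_s^{s+\delta}e^{(s+\delta-t)\Delta}D(t)^n\,dt-C\delta R^{n-\theta}.
$$
Here $D^n\ge0$, and either $h=R^n$ or $|D|\ge R/2$ everywhere. Thus, for large $h$,
\begin{equation}\label{step}
D(s+\delta)\ge\ell+c_1\delta R^n,\qquad c_1=\tfrac12\min(1,\lambda2^{-n}).
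\end{equation}

Start from $s_0=0$ and $\ell_0=\min_x(\tu-U)(0,x)$. Define
$$
s_{j+1}=s_j+\delta_j,\qquad\ell_{j+1}=\ell_j+c_1\delta_jR_j^n,
$$
where $R_j$ and $\delta_j$ correspond to $\ell_j$. The increments of $\ell_j$ are bounded from below as long as $\ell_j$ is bounded, so $\ell_j\to+\infty$. They are at most $R_j$, so $|x|^n+h\le CR_j^n$ on $[\ell_j,\ell_{j+1}]$. Hence
$$
\sum_j\delta_j\le C\int_\R\frac{dx}{|x|^n+h}\le Ch^{1/n-1}<\tau
$$
for large $h$, whatever $\ell_0$ is. By Theorem \ref{local}(3), \eqref{step} and the comparison principle, $\tu(s_j)\ge U(s_j)+\ell_j$ for every $j$. This is impossible, since $\tu-U$ is bounded on $[0,\tau]\times\T^d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} for odd $n\ge5$]
Now $d=2$. Take $\tau=\min(\tau_0,1)$ and $\beta=1/(4n)$. On an event of probability larger than $q$, the coefficients in \eqref{wick} satisfy $\|Z_k(t)\|_{C^{-\beta}}\le C$ for $0\le t\le1$. Put $v=u-X_\ve$, $\tv=\tu-X_\ve$, $w=\tv-v$ and
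$$
G=-\frac{1+v\tv}{w}=-v-\frac{1+v^2}{w}.
$$
The partial derivatives of $G$ with respect to $v$ and $\tv$ are $-(1+\tv^2)/w^2$ and $(1+v^2)/w^2$. This time we keep the contribution of the Hessian, which is
$$
\Gamma^2=2w^{-3}\big(|\nabla w|^2+|w\nabla v-v\nabla w|^2\big).
$$
The chain rule gives
\begin{equation}\label{Gineq}
G_t-\Delta G\ge\Gamma^2+\lambda D_n+\frac h{w^2}+\sum_{k<n}Z_kD_k,
\end{equation}
where $D_k=w^{-2}\big((1+v^2)\tv^k-(1+\tv^2)v^k\big)$. In terms of the polynomials $S_k=(\tv^k-v^k)/w$,
$$
wD_0=-v-\tv,\qquad wD_1=1-v\tv,\qquad wD_k=S_k+v^2\tv^2S_{k-2}\quad(k\ge2).
$$

Write $\br v=(1+v^2)^{1/2}$ and
$$
R=(1+v^2+\tv^2)^{1/2},\qquad\Lambda=\frac{R^{n-3}\br v^2\br\tv^2}{w},\qquad N=\Lambda+\frac h{w^2}.
$$
Note that $\br v^2\br\tv^2=R^2+v^2\tv^2\le R^4$. We claim that
\begin{equation}\label{coercive}
\lambda D_n+\frac h{w^2}\ge cN,\qquad N\ge ch^{1/3}.
\end{equation}
For odd $k$ we have $S_k\ge c(v^2+\tv^2)^{(k-1)/2}$. Thus $D_n\ge0$, and $D_n\ge c\Lambda$ where $v^2+\tv^2\ge1$. Elsewhere $w<2$ and $\Lambda\le Ch/w^2$. This proves the first inequality. The second follows from $\Lambda\ge R^2/w\ge w/2$.

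We turn to the terms of lower order. Since $w\nabla v-v\nabla w=w\nabla\tv-\tv\nabla w$, the definition of $\Gamma$ yields
$$
\frac{|\nabla w|}{w}+\frac{|\nabla v|}{\br v}+\frac{|\nabla\tv|}{\br\tv}+\frac{|\nabla R|}{R}\le C\sqrt w\,\Gamma.
$$
Let $D$ be any of $G,D_0,\dots,D_{n-1}$. Every monomial $v^i\tv^j$ of $wD$ either has degree at most $n-2$, or is $v^2\tv^2$ times a monomial of degree at most $n-4$. In both cases $\br v^i\br\tv^j\le w\Lambda/R$. Using also $w\Lambda\le R^{n+1}$, we get
\begin{equation}\label{Dbounds}
|D|\le C\frac\Lambda R,\qquad
|\nabla D|+|D|\frac{|\nabla R|}{R}\le C\frac\Lambda R\sqrt w\,\Gamma\le CR^n\sqrt N\,\Gamma,
\end{equation}
and, with $\nu=1/(2n+2)$,
\begin{equation}\label{super}
|D|\le C\Lambda^{n/(n+1)}w^{-1/(n+1)}\le Ch^{-\nu}N^{1-\nu}.
\end{equation}
As $N\ge c$, the geometric mean of the two bounds for $|D|$ gives $|D|\le CR^{-1/2}h^{-\nu/2}N$.

Let $(\chi_j)_{j\ge0}$ be a smooth partition of unity on $[1,\infty)$, with $\chi_j$ supported in $[2^{j-1},2^{j+1}]$ and $|\chi_j'|\le C2^{-j}$. Set $E(t)=\int(\Gamma^2+N)\,dx$. The last bound and \eqref{Dbounds} show that, for $k<n$,
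$$
\|D_k\chi_j(R)\|_{L^1}\le C2^{-j/2}h^{-\nu/2}E,\qquad\|D_k\chi_j(R)\|_{W^{1,1}}\le C2^{jn}E.
$$
We apply \eqref{dual} to each piece. The resulting series converges because $n\beta<(1-\beta)/2$, and so
$$
\Big|\int Z_kD_k\,dx\Big|\le Ch^{-\nu/4}E.
$$
Finally let $M(t)=\int G\,dx$. For large $h$, \eqref{Gineq}, \eqref{coercive}, \eqref{super} and Jensen's inequality give
$$
M'\ge c\int N\,dx\ge ch^\nu\int\big(1+|G|^{1/(1-\nu)}\big)dx\ge ch^\nu\big(1+|M|^{1/(1-\nu)}\big).
$$
Hence $\tau\le Ch^{-\nu}$, which is false for large $h$.
\end{proof}

It remains to let the noise supply the constant $h$. Fix $t_0>0$, apply Lemma \ref{key} with $q=1/2$ and $\tau_0=t_0/8$, and assume in addition that $\ve^2<t_0/8$. For $s>0$ consider the time intervals
\begin{equation}\label{intervals}
I=[s+t_0/2,\ s+t_0/2+\tau]\ \subset\ J=[s+t_0/4,\ s+3t_0/4],
\end{equation}
and the function $e=h\mathbf 1_{J\times\T^d}$. Then $e_\ve\ge0$, and $e_\ve=h$ near $I\times\T^d$.

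Take an adapted solution and condition on $\F_{s+t_0/8}$, on the event $\{T_\ve>s\}$. The function $u(s)$ is now fixed. The noise $\xi^+$ after time $s+t_0/8$ is still white, and the solution survives beyond $s+t_0$ exactly when $\xi^+$ belongs to a certain measurable set $S$.

Suppose that both $\xi^+-e$ and $\xi^++e$ belong to $S$. The two corresponding solutions agree at time $s$. By the strong maximum principle they are strictly ordered on $I\times\T^d$, where they satisfy \eqref{pair} with $\eta=\xi_\ve$. So the restriction of $\xi_\ve$ to $I$, translated to $[0,\tau]$, is not in $\G_\ve$. This restriction depends only on $\xi^+$, and by stationarity it does lie in $\G_\ve$ with probability at least $1/2$. The Cameron--Martin theorem and the Cauchy--Schwarz inequality now give
$$
\frac12\le\P(\xi^+-e\notin S)+\P(\xi^++e\notin S)\le2\exp\big(\tfrac12\|e\|_{L^2}^2\big)\,\P(\xi^+\notin S)^{1/2}.
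$$
Since $\|e\|_{L^2}^2=h^2t_0/2$, it follows that
$$
\P(T_\ve>s+t_0)\le(1-p)\,\P(T_\ve>s),\qquad p=\tfrac1{16}\exp(-h^2t_0/2).
$$
We iterate this inequality from $s=t_0$ and pass to the limit with \eqref{lsc}. We have arrived at our main result.

\begin{teo}\label{main}
Let $(d,n)$ be in the range \eqref{range}, and let $f$ be a polynomial of degree $n$ such that $n$ is even or the leading coefficient is positive. For every $t_0>0$ there are $p,\ve_0>0$ such that every adapted solution of \eqref{reg} with $\ve<\ve_0$ satisfies
$$
\P\big(T_\ve>(k+1)t_0\big)\le(1-p)^k,\qquad k\in\N.
$$
The same bound holds for the explosion time $T$ of \eqref{SPDE}, for every initial datum. In particular,
$$
\P(T<\infty)=1.
$$
\end{teo}

\begin{rem}
The only polynomials left out have odd degree and negative leading coefficient. For them solutions are global, by \cite{TW} if $d=2$ and by \cite{MW3} if $d=3$. (In the latter case, a translation of $u$ removes the quadratic term of $f$ and a Cameron--Martin shift removes the constant one.) Thus the hypothesis on $f$ is also necessary.
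\end{rem}

\section{Large volumes}\label{large}

In this section $n\le3$; we do not treat higher degrees. Since \eqref{yineq} is a pointwise inequality, it can be localized. Denote by $B$ the open ball of radius $1/4$ centered at the origin.

\begin{lema}\label{keylocal}
If $n\le3$, Lemma \ref{key} holds with a Borel set $\G_\ve\subset C([0,\tau]\times\overline B)$ whose elements are $(\tau,h)$-explosive in $B$.
\end{lema}

\begin{proof}
Choose a smooth $g$ with $-1\le g\le3$, $g(0)=3$ and $g=-1$ for $|x|\ge1/8$. We work on $\Omega_\ve$, with $\tau=\min(\tau_0,\tau_2(g,q))$. The function $\zeta=\phi^g/\phi^1$ solves $\zeta_t=\cL\zeta$. By Lemma \ref{linear}, on $[\tau/2,\tau]$ we have
$$
\zeta\le7,\qquad\zeta(t,0)>1,\qquad\zeta<0\ \text{ for }|x|\ge1/8,\qquad|\nabla\zeta|\le C(\tau).
$$
Suppose that $u<\tu$ satisfy \eqref{pair} in $[0,\tau]\times B$ with $\eta=\xi_\ve$. Then we have a function $y$ that satisfies \eqref{yineq} there. Put
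$$
\rho=\zeta-14(1-t/\tau),\qquad W(a)=(1-a)^{-5}-a^{-5}.
$$
The function $W$ is an increasing bijection from $(0,1)$ to $\R$, and $|W'|+|W''|\le C(1+|W|^{7/5})$.

On the bottom and the side of the cylinder $[\tau/2,\tau]\times\{|x|\le1/8\}$ we have $\rho\le0<W^{-1}(y)$. At $(\tau,0)$ we have $\rho>1>W^{-1}(y)$. So there is a first time at which $\rho=W^{-1}(y)$, at some point with $|x|<1/8$. At that point $y=W(\rho)$ and $(\partial_t-\cL)(y-W(\rho))\le0$. Together with \eqref{yineq} this gives
$$
c\,(|y|^{3/2}+h)\le\frac{14}{\tau}W'(\rho)-W''(\rho)|\nabla\zeta|^2\le C(\tau)\,(1+|y|^{7/5}).
$$
If $h$ is large, no real number $y$ satisfies this inequality.
\end{proof}

We now pose \eqref{SPDE} and \eqref{reg} on $\R^d/(L\Z)^d$, $L\in\N$, with the same polynomials $f$ and $f_\ve$.

\begin{teo}\label{volume}
Under the hypotheses of Theorem \ref{main}, assume that $n\le3$. For all $t,\delta>0$ there are $L_0$ and $\ve_0>0$ such that, if $L\ge L_0$ and $\ve<\ve_0$, every adapted solution satisfies $\P(T_\ve>t)\le\delta$. Consequently, the explosion time of \eqref{SPDE} tends to zero in probability as $L\to\infty$, uniformly in the initial datum.
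\end{teo}

\begin{proof}
We use a chain argument, in the spirit of Erd\H os' solution of the Littlewood--Offord problem \cite{E}. Fix an integer $k\ge2$, put $s=t_0=t/2$, and apply Lemma \ref{keylocal} with $q=1-k^{-2}$ and $\tau_0=t_0/8$. Assume also that $\ve<1/8$ and $\ve^2<t_0/8$. We condition on $\F_{s+t_0/8}$ and define $I$, $J$, $\xi^+$ and $S$ as in \eqref{intervals} and the lines that follow it.

Divide the torus into $N=L^d$ unit cubes $Q_i$, and let $B_i$ be the translate of $B$ concentric with $Q_i$. Put $e_i=h\mathbf 1_{J\times Q_i}$. Then $(e_i)_\ve$ is nonnegative, equals $h$ on $I\times B_i$, and vanishes on $I\times B_{i'}$ for $i'\ne i$. Call $i$ \emph{good} if the restriction of $\xi_\ve$ to $I\times\overline B_i$ is a translate of an element of $\G_\ve$. The law of this restriction does not depend on $L$, so each $i$ is good with probability at least $1-k^{-2}$.

Choose $i_1,\dots,i_k$ uniformly at random, independently of each other and of everything else, and consider the increasing chain of noises
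$$
\omega_j=\xi^++\sum_{l\le j}e_{i_l}-\sum_{l>j}e_{i_l},\qquad0\le j\le k.
$$
Outside an event of probability at most $1/k+k^2/N$, the chosen indices are good and distinct. In that case at most one $\omega_j$ lies in $S$. Indeed, if $\omega_j,\omega_{j'}\in S$ with $j<j'$, the corresponding solutions are strictly ordered during $I$ and satisfy \eqref{pair} in $I\times B_{i_{j+1}}$ with $\eta=\xi_\ve$, although $i_{j+1}$ is good. Therefore
$$
\frac1{k+1}\sum_{j=0}^k\P(\omega_j\in S)\le\frac2k+\frac{k^2}N.
$$

On the other hand, the law of $\xi^+\pm e_{i_1}$ has density
$$
\frac1N\sum_i\exp\big(\pm\xi^+(e_i)-\tfrac12\|e_i\|_{L^2}^2\big)
$$
with respect to the law of $\xi^+$. This is an average of $N$ independent variables with mean one and variance at most $\exp(h^2t_0/2)$. So the two laws are at total variation distance at most $C_kN^{-1/2}$, where $C_k=\exp(h^2t_0/4)$ does not depend on $L$ or $\ve$. Adding an independent shift does not increase this distance, and hence the law of each $\omega_j$ is within $kC_kN^{-1/2}$ of the law of $\xi^+$. We conclude that
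$$
\P(T_\ve>t)\le\frac2k+\frac{k^2}{N}+\frac{kC_k}{\sqrt N}.
$$
It is enough to choose first $k$ and then $L$ large. The statement about \eqref{SPDE} follows from \eqref{lsc}.
\end{proof}

\end{document}
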